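\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title{Random Overlap Structures:\\
A Short Proof of Continuity and Stochastic Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arguin and Chatterjee proved that the cavity mapping is continuous on the
space of Random Overlap Structures (ROSt's). They deduced that the limiting
Gibbs measures of a Gaussian spin glass are stochastically stable wherever the
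free energy is differentiable. We give short proofs of both results. Fatou's
lemma shows that the image of the mapping is lower semicontinuous, and since
the image has total mass one, it is continuous. The only estimate in this
argument is the variance of a sample mean. The hypotheses on the mapping are
weakened along the way, and the continuity of the Parisi functionals follows
in a few lines.
\end{abstract}

\section{Introduction}

This paper is about an invariance property of spin glasses in the limit of
infinite volume. For each $N$, let $r$ be a positive semi-definite kernel on
$\{-1,+1\}^N$ with $r(\sigma,\sigma)=1$. A \emph{Gaussian spin glass} is given
by a centered Gaussian process $H_N$ on $\{-1,+1\}^N$ such that
\[
\E\, H_N(\sigma)H_N(\sigma')=N r(\sigma,\sigma')\ .
\]
The Sherrington-Kirkpatrick (SK) and Edwards-Anderson models are of this type.
Its partition function, Gibbs measure and free energy are
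\[
Z_N(\beta)=\sum_\sigma e^{\beta H_N(\sigma)},\qquad
\G_{\beta,N}(\sigma)=\frac{e^{\beta H_N(\sigma)}}{Z_N(\beta)},\qquad
f_N(\beta)=\frac1N\,\E\log Z_N(\beta)\ .
\]

Aizenman and Contucci \cite{AC} proposed that, for large $N$, the overlaps of
configurations sampled from $\G_{\beta,N}$ keep their law when the measure is
reweighted by an independent Gaussian field of order one. This is
\emph{stochastic stability}. It was proved on average over $\beta$ by Contucci
and Giardin\`a \cite{CG}, and along suitable sequences $\beta_N\to\beta$ by
Talagrand \cite{tal}. Working with the Random Overlap Structures of \cite{ASS},
Arguin and Chatterjee \cite{ArCh} showed that it holds at every point of
differentiability of the limiting free energy, and that it is inherited by the
limiting Gibbs measures. Their central step is the continuity of the
reweighting, which they named the \emph{cavity mapping}. We reprove these two
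results as Theorems \ref{thm:continuity} and \ref{thm:stability}.

The obstacle to continuity is the normalizing constant $W$ of the reweighted
measure. It depends on infinitely many overlaps, it can be arbitrarily small,
and it sits in a denominator. The existing arguments approximate the functional
of interest, uniformly over all ROSt's, by a functional of finitely many
overlaps. In \cite{ArCh}, numerator and denominator are replaced by sample
means, and the error in the ratio is controlled by repeated use of H\"older's
inequality with positive and negative moments of the weights. Panchenko
\cite[Lemma 3]{pan_parisi}, following his earlier work \cite{pan_spins}, treats
$\E\log W$ by Gaussian concentration, two truncations and polynomial
approximation. For later arguments with finitely many replicas, see Chen and
Mourrat \cite{CM} and Aronow and Lopatto \cite[Section 4]{AL}.

Our observation is that the ratio does not have to be estimated. We treat $W$
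as one more coordinate of the sample, and check that the enlarged sample
converges in law. No division is involved at that stage. Fatou's lemma then
gives an inequality for the reweighted expectation of a function
$0\leq F\leq1$, and the same inequality for $1-F$ turns it into an equality.
Thus no inverse moment of $W$, no concentration inequality and no
polynomial approximation is needed.

The ingredients have been used before. The Gaussian variables \eqref{eqn:g} and
the law of large numbers over replicas are taken from \cite{ArCh}. Lemma
\ref{lem:joint} is a form of the classical fact that directing measures
converge when exchangeable sequences do \cite{aldous}. The Fatou argument is
the one behind Le Cam's third lemma \cite[Theorem 6.6]{vdV}. Mordecki, Rahman
and S\'aenz \cite{MRS} have applied Le Cam's point of view to cavity
computations in the high-temperature SK model, by means of quantitative
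Hellinger estimates. What we add is the combination of these ingredients that
removes the analysis of the denominator.

Section \ref{section:rost} recalls the setting and states the continuity
theorem. Section \ref{section:spin glass} derives stochastic stability from it.
Continuity is proved in Section \ref{section:continuity}, and Section
\ref{section:parisi} records two by-products that the main theorems do not
use. Statements of \cite{ArCh} are numbered as in the arXiv version of April
2012.

\subsection{Random Overlap Structures and the Cavity Mapping}
\label{section:rost}

\begin{df}
A ROSt is a random positive semi-definite matrix $Q=(q_{ij})_{i,j\in\N}$ with
$q_{ii}=1$ whose law $\prob$ is unchanged when rows and columns undergo the
same finite permutation.
\end{df}

Let $\C_s$ be the compact set of $s\times s$ positive semi-definite matrices
with unit diagonal, and write $Q_s=(q_{ij})_{i,j\leq s}\in\C_s$. The laws of
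ROSt's form a compact metrizable space, in which $\prob_k\to\prob$ means that
$\E_k F(Q_s)\to\E F(Q_s)$ for every $s$ and every continuous $F:\C_s\to\R$.

Let $\B$ be the unit ball of an infinite-dimensional separable Hilbert space.
The Dovbysh-Sudakov theorem \cite{DS,pan_DS} states that every ROSt can be
realized as
\begin{equation}\label{eqn:DS}
q_{ij}=v^i\cdot v^j\qquad (i\neq j)\ ,
\end{equation}
where, conditionally on a random probability measure $\mu$ on $\B$, the
\emph{replicas} $v^1,v^2,\dots$ are iid with law $\mu$. One calls $\mu$ a
\emph{sampling measure} of the ROSt. Conversely, every random $\mu$ defines a
ROSt by \eqref{eqn:DS}. This theorem is needed only to define the cavity
mapping. We write $\mu^{\otimes s}(F)$ for the average of $F(Q_s)$ over the
replicas.

Fix a continuous function $c:[-1,1]\to\R$ such that $c(1)=1$ and the kernel
$c(v\cdot v')$ is positive semi-definite on $\B$. Testing on two unit vectors
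shows that $|c|\leq1$. The \emph{cavity field} $l$ is a centered Gaussian
process on $\B$ with covariance $c(v\cdot v')$, independent of $\mu$ and of the
replicas. We take it jointly measurable. (Write
$c(v\cdot v')=\chi(v)\cdot\chi(v')$ with $\chi:\B\to\ell^2$ continuous, and
set $l(v)=\sum_i l_i\chi_i(v)$ with iid standard Gaussians $l_i$, and $l(v)=0$
where the series diverges.)

Let $z$ be a standard Gaussian variable, and fix a continuous function
$\psi:\R\to\R$ with
\begin{equation}\label{eqn:psi}
E_z\, e^{2\psi(z)}<\infty\ .
\end{equation}
The hypothesis of \cite{ArCh}, that $\psi$ is $C^1$ with bounded derivative,
implies \eqref{eqn:psi}. The \emph{cavity mapping} replaces $\mu$ by
\begin{equation}\label{eqn:mapping}
\Phi\mu(dv)=\frac{u(v)\,\mu(dv)}{W}\ ,\quad\text{where}\quad
u(v)=E_z\, e^{\psi\left(l(v)+z\sqrt{1-c(\|v\|^2)}\right)},\quad W=\mu(u)\ .
\end{equation}
For each $v$ the argument of $\psi$ is a standard Gaussian variable. Hence
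$\E W=E_z e^{\psi(z)}$, and $0<W<\infty$ almost surely. Let $\Phi\prob$ be the
law of the ROSt with sampling measure $\Phi\mu$.

\begin{thm}[{\cite[Theorem 1.4]{ArCh}}]\label{thm:continuity}
The law $\Phi\prob$ does not depend on the choice of the sampling measure of
$\prob$, and $\prob\mapsto\Phi\prob$ is continuous.
\end{thm}

When $c(x)=x$ and $\psi(x)=\lambda x$, we write $\Phi_\lambda$ for $\Phi$. In
this case $u(v)$ is a constant multiple of
$e^{\lambda l(v)-\lambda^2\|v\|^2/2}$.

\begin{df}
A ROSt of law $\prob$ is stochastically stable if $\Phi_\lambda\prob=\prob$ for
all $\lambda>0$.
\end{df}

\subsection{Application to Spin Glasses}
\label{section:spin glass}

Let $\prob_{\beta,N}$ be the law of the ROSt $(r(\sigma^i,\sigma^j))_{i,j\in\N}$,
where the $\sigma^i$ are sampled independently from $\G_{\beta,N}$.

\begin{thm}[{\cite[Proposition 1.10 and Corollary 1.11]{ArCh}}]
\label{thm:stability}
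Suppose that $f=\lim_N f_N$ exists in a neighborhood of $\beta>0$ and is
differentiable at $\beta$. Then, for all $\lambda>0$, $s\in\N$ and continuous
$F:\C_s\to\R$,
\begin{equation}\label{eqn:sequence}
\int F(Q_s)\,d(\Phi_\lambda\prob_{\beta,N})-\int F(Q_s)\,d\prob_{\beta,N}
\longrightarrow0\qquad(N\to\infty)\ .
\end{equation}
Moreover, every limit point of $(\prob_{\beta,N})_N$ is stochastically stable.
\end{thm}

As noted in \cite{AC}, the mapping $\Phi_\lambda$ amounts to a change of
temperature of order $1/N$. We compare the two temperatures by computing a
$\chi^2$-distance exactly, so that no derivative of a Gibbs average is taken.
A related bound, in terms of derivatives of the free energy, can be found in
\cite[Lemma 3.3.12]{bates}.

\begin{proof}
Choose unit vectors $v(\sigma)\in\B$ with
$v(\sigma)\cdot v(\sigma')=r(\sigma,\sigma')$. The image of $\G_{\beta,N}$ under
$v$ is a sampling measure of $\prob_{\beta,N}$, and $\Phi_\lambda$ acts on it by
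adding $\lambda l(v(\sigma))$ to $\beta H_N(\sigma)$. The sum is a centered
Gaussian process with covariance $(N\beta^2+\lambda^2)r$. Therefore
\[
\Phi_\lambda\prob_{\beta,N}=\prob_{\beta+h,N}\ ,\qquad\text{where}\quad
0<h:=\sqrt{\beta^2+\lambda^2/N}-\beta\leq\frac{\lambda^2}{2\beta N}\ .
\]
The difference in \eqref{eqn:sequence} is thus at most $s\|F\|_\infty\,\E\, d_N$
in absolute value, where
$d_N=\sum_\sigma|\G_{\beta,N}(\sigma)-\G_{\beta+h,N}(\sigma)|\leq2$. By the
Cauchy-Schwarz inequality,
\[
d_N^2\leq\sum_\sigma
\frac{\big(\G_{\beta,N}(\sigma)-\G_{\beta+h,N}(\sigma)\big)^2}
{\G_{\beta+h,N}(\sigma)}
=\frac{Z_N(\beta+h)Z_N(\beta-h)}{Z_N(\beta)^2}-1=:e^{\Delta_N}-1\ .
\]
In particular $\Delta_N\geq0$. Since $f_N$ is convex, the quotient
$(f_N(\beta+t)+f_N(\beta-t)-2f_N(\beta))/t$ is non-decreasing in $t>0$. For
fixed $\delta>0$, and $N$ so large that $h\leq\delta$, this gives
\[
\E\Delta_N=N\big(f_N(\beta+h)+f_N(\beta-h)-2f_N(\beta)\big)
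\leq\frac{\lambda^2}{2\beta}\,
\frac{f_N(\beta+\delta)+f_N(\beta-\delta)-2f_N(\beta)}{\delta}\ .
\]
Let $N\to\infty$ and then $\delta\to0$. The right side vanishes because $f$ is
differentiable at $\beta$. Hence $\Delta_N\to0$ in probability, so
$\E\, d_N\to0$, and \eqref{eqn:sequence} follows.

If $\prob_{\beta,N_k}\to\prob$, then $\Phi_\lambda\prob_{\beta,N_k}$ converges
to $\prob$ by \eqref{eqn:sequence}, and to $\Phi_\lambda\prob$ by Theorem
\ref{thm:continuity}. So $\Phi_\lambda\prob=\prob$.
\end{proof}

\section{The Cavity Mapping}

\subsection{Continuity}
\label{section:continuity}

Realize $\prob$ by \eqref{eqn:DS}. Let $z^1,z^2,\dots$ be standard Gaussian
variables, independent of each other and of everything else, and put
\begin{equation}\label{eqn:g}
g_i=l(v^i)+z^i\sqrt{1-c(\|v^i\|^2)}\ ,\qquad w_i=e^{\psi(g_i)}\ .
\end{equation}
The symbol $\E$ averages over all the randomness. There are two ways to
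condition.
\begin{itemize}
\item[(a)] Given $\mu$ and the replicas, $(g_i)$ is centered Gaussian with
covariance $c(Q):=(c(q_{ij}))$. In particular, each $g_i$ is a standard
Gaussian variable, whatever the ROSt.
\item[(b)] Given $\mu$ and $l$, the pairs $(v^i,w_i)$ are iid, and $w_i$ has
mean $W$. If $v^i$ is also given, $w_i$ has mean $u(v^i)$.
\end{itemize}
Fix $s\in\N$. It follows from (b) that, for continuous $F:\C_s\to\R$,
\begin{equation}\label{eqn:density}
\E\big[(\Phi\mu)^{\otimes s}(F)\big]=\E\big[F(Q_s)\,D\big]\ ,
\qquad\text{where}\quad D=\frac{w_1\cdots w_s}{W^s}\quad\text{and}\quad \E D=1\ .
\end{equation}
Both $F(Q_s)$ and $D$ are continuous functions of the random vector
\[
X=(Q_s,\,g_1,\dots,g_s,\,W)\ \in\ S:=\C_s\times\R^s\times(0,\infty)\ ,
\]
where $S$ carries the Euclidean metric.

\begin{lem}\label{lem:joint}
The law of $X$ is determined by $\prob$, and is weakly continuous in $\prob$.
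\end{lem}

\begin{proof}
By the portmanteau theorem, it is enough to show that $\E\varphi(X)$ is a
continuous function of $\prob$ for every bounded $1$-Lipschitz
$\varphi:S\to\R$. For $n\geq s$, let $X_n$ be the vector $X$ with $W$ replaced
by $W_n=(w_1+\dots+w_n)/n$.

The vector $X_n$ is a continuous function of $(Q_n,g_1,\dots,g_n)$. By (a), the
latter has the law of $(Q_n,c(Q_n)^{1/2}\xi)$, with $\xi$ a standard Gaussian
vector in $\R^n$ independent of $Q$. The matrix square root is continuous and
$\varphi$ is bounded, so integration over $\xi$ leaves a continuous function of
$Q_n$. Thus $\E\varphi(X_n)$ is a continuous function of $\prob$. By (b) and
then (a),
\begin{equation}\label{eqn:variance}
|\E\varphi(X)-\E\varphi(X_n)|^2\leq\E(W-W_n)^2\leq\frac{\E w_1^2}{n}
=\frac{E_z\,e^{2\psi(z)}}{n}\ .
\end{equation}
Hence $\E\varphi(X)$ is a uniform limit of continuous functions of $\prob$.
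\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuity}]
By \eqref{eqn:density} and Lemma \ref{lem:joint}, $\Phi\prob$ is determined by
$\prob$. Let $\prob_k\to\prob$, and let $F=F(Q_s)$ be continuous. After an
affine change we may assume that $0\leq F\leq1$. Then $FD$ and $(1-F)D$ are
non-negative continuous functions of $X$. By Lemma \ref{lem:joint} and Fatou's
lemma for convergence in law,
\[
\liminf_{k\to\infty}\E_k[FD]\geq\E[FD]\ ,\qquad
\liminf_{k\to\infty}\E_k[(1-F)D]\geq\E[(1-F)D]\ .
\]
Since $\E_kD=\E D=1$, the second inequality says that
$\limsup_k\E_k[FD]\leq\E[FD]$. So $\E_k[FD]\to\E[FD]$. By \eqref{eqn:density},
this means that $\Phi\prob_k\to\Phi\prob$.
\end{proof}

\begin{rem}
Condition \eqref{eqn:psi} can be relaxed to $E_z e^{\psi(z)}<\infty$. Indeed,
the variance bound applied to $\min(w_i,M)$ gives
\[
\E|W-W_n|\leq \frac{M}{\sqrt n}+2E_z\big(e^{\psi(z)}-M\big)_+\ ,
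\]
which with $M=n^{1/4}$ can take the place of \eqref{eqn:variance}. The relaxed
condition is needed just to define the mapping when $c(x)=x$ and $\mu=\delta_0$.
\end{rem}

\subsection{Unbounded Observables and the Parisi Functionals}
\label{section:parisi}

For a Lipschitz function $\psi$, the \emph{Parisi functional} is
$\mathcal P(\prob)=\E\log W$. The parameter $\lambda$ of \cite{ArCh} is
included by replacing $\psi$ with $\psi(\lambda\,\cdot)$. The first assertion
below is \cite[Proposition 2.5(1)]{ArCh}. The second is
\cite[Theorem 2.3]{ArCh} for continuous observables, which are the ones used
there.

\begin{prop}
Suppose that $\psi$ is Lipschitz.
\begin{enumerate}
\item The functional $\prob\mapsto\mathcal P(\prob)$ is continuous.
\item Let $F=F(Q_s,g_1,\dots,g_s)$ be continuous with $\sup_\prob\E F^2<\infty$.
Then $\prob\mapsto\E[FD]$ is continuous.
\end{enumerate}
\end{prop}

\begin{proof}
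Both $\log W$ and $FD$ are continuous functions of $X$. By Lemma
\ref{lem:joint}, it suffices to bound each of them in some $L^p$ with $p>1$,
uniformly in $\prob$. Jensen's inequality gives
\[
\E[\psi(g_1)\mid\mu,l]\leq\log W\leq W=\E[w_1\mid\mu,l]\ ,
\]
so that $\|\log W\|_2\leq\|\psi(z)\|_2+\|e^{\psi(z)}\|_2$. By the inequalities
of H\"older and Jensen,
\[
\|FD\|_{4/3}\leq\|F\|_2\,\|w_1\|_{8s}^s\,\|W^{-1}\|_{8s}^s
\leq\|F\|_2\,\|e^{\psi(z)}\|_{8s}^s\,\|e^{-\psi(z)}\|_{8s}^s\ .
\]
All the Gaussian moments here are finite because $\psi$ is Lipschitz.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} M. Aizenman and P. Contucci, On the stability of the quenched
state in mean-field spin-glass models, \emph{J. Stat. Phys.} 92 (1998),
765--783.

\bibitem{ASS} M. Aizenman, R. Sims and S. Starr, Extended variational principle
for the Sherrington-Kirkpatrick spin-glass model, \emph{Phys. Rev. B} 68
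(2003), 214403.

\bibitem{aldous} D. Aldous, Exchangeability and related topics, \emph{Lecture
Notes in Math.} 1117, Springer (1985), 1--198.

\bibitem{ArCh} L.-P. Arguin and S. Chatterjee, Random overlap structures:
properties and applications to spin glasses, \emph{Probab. Theory Related
Fields} 156 (2013), 375--413; arXiv:1011.1823.

\bibitem{AL} P. M. Aronow and P. Lopatto, Overlap structure of mixed even
$p$-spin models, arXiv:2609.17442.

\bibitem{bates} E. Bates, Localization and free energy asymptotics in
disordered statistical mechanics and random growth models, arXiv:1906.07780.

\bibitem{CM} H.-B. Chen and J.-C. Mourrat, On the free energy of vector spin
glasses with non-convex interactions, arXiv:2311.08980.

\bibitem{CG} P. Contucci and C. Giardin\`a, Spin-glass stochastic stability: a
rigorous proof, \emph{Ann. Henri Poincar\'e} 6 (2005), 915--923.

\bibitem{DS} L. Dovbysh and V. Sudakov, Gram-de Finetti matrices,
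\emph{J. Soviet Math.} 27 (1984), 3047--3054.

\bibitem{MRS} E. Mordecki, A. Rahman and M. S\'aenz, A contiguity approach to
replica symmetric marginals, arXiv:2608.12309.

\bibitem{pan_DS} D. Panchenko, On the Dovbysh-Sudakov representation result,
\emph{Electron. Commun. Probab.} 15 (2010), 330--338.

\bibitem{pan_spins} D. Panchenko, Spin glass models from the point of view of
spin distributions, \emph{Ann. Probab.} 41 (2013), 1315--1361.

\bibitem{pan_parisi} D. Panchenko, The Parisi formula for mixed $p$-spin
models, \emph{Ann. Probab.} 42 (2014), 946--958.

\bibitem{tal} M. Talagrand, Construction of pure states in mean field models
for spin glasses, \emph{Probab. Theory Related Fields} 148 (2010), 601--643.

\bibitem{vdV} A. W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge
University Press (1998).

\end{thebibliography}

\end{document}
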